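\documentclass[12pt,fleqn]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{A short proof of the 5-flow theorem for cyclically 6-edge-connected cubic graphs with oddness 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of Tutte, a bridge is the only obstruction to a nowhere-zero 5-flow.
Kochol reduced the conjecture to cyclically 6-edge-connected cubic graphs, and Mazzuoccolo and Steffen verified it for those of oddness at most 4.
We give a short proof of their theorem, in which Menger's theorem is the only quoted result.
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and they may have parallel edges. A {\em nowhere-zero $k$-flow} consists of an orientation of a graph and of edge values from $\{1,\dots,k-1\}$ such that inflow equals outflow at each vertex. By a theorem of Seymour \cite{Seymour_81}, such a flow exists for $k=6$ whenever the graph has no bridge. Tutte conjectured that $k=5$ is enough.

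\begin{conjecture}[\cite{Tutte_54}] \label{5FC}
A graph without bridges admits a nowhere-zero 5-flow.
\end{conjecture}

An edge-cut is {\em cyclic} if there is a circuit on each of its two sides, and a graph is {\em cyclically $k$-edge-connected} if all its cyclic edge-cuts have at least $k$ edges. Kochol \cite{Kochol_04} reduced Conjecture \ref{5FC} to cyclically 6-edge-connected cubic graphs.

The {\em oddness} $\omega(G)$ of a bridgeless cubic graph $G$ is the least number of odd circuits that a 2-factor of $G$ can have; it is always even. The conjecture holds for $G$ if $\omega(G)\le 2$ (Jaeger \cite{Jaeger_88}), and also if $G$ is cyclically $(\frac52\omega(G)-3)$-edge-connected (Steffen \cite{Steffen_10}). For oddness 4, the latter result asks for cyclic connectivity 7. Mazzuoccolo and Steffen lowered this to the value in Kochol's reduction, and the purpose of this note is to give a simpler proof of their theorem.

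\begin{theorem}[\cite{MS_17}] \label{main}
Every cyclically 6-edge-connected cubic graph $G$ with $\omega(G)\le 4$ admits a nowhere-zero 5-flow.
\end{theorem}

The proof in \cite{MS_17} builds a 4-flow on an auxiliary graph, turns it into a partition of $V(G)$, and tests the partition with Jaeger's theorem on balanced valuations \cite{Jaeger_76}. A violating edge-cut is identified by going through its possible sizes and edge colors. The numbers of edges between the four parts formed by two such cuts are then determined exactly.

We work with edge values on $G$ itself and correct them along edge-disjoint directed paths. For oddness 4, an obstruction is then a set entered by at most one edge, and a single chain of inequalities yields its structure. Thus the auxiliary graph, the valuations, the partitions and the case analysis are not needed. The same inequalities also prove the two results of Jaeger and Steffen stated above. In the final step we apply parity to all four parts from the outset, so the edges between them never have to be determined.

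Several ideas are taken from earlier work. Our initial edge values are those of Steffen's 4-flow \cite{Steffen_10}, restricted to $G$. Adding one unit along directed paths is a familiar device; in \cite{Steffen_15} it is used, after an analysis of balanced valuations, to finish the case of two 1-factors with at most two common edges. The plan of Section \ref{proof}, namely to reverse one path, cross the two resulting cuts and use a parity argument, is due to Mazzuoccolo and Steffen \cite{MS_17}.

\section{Directed paths and small edge-cuts} \label{paths}

For $S\subseteq V(G)$, put $\overline S=V(G)\setminus S$ and let $\partial(S)$ be the set of edges between $S$ and $\overline S$. In an orientation $D$, the edges leaving $S$ form $D^+(S)$ and the edges entering $S$ form $D^-(S)$. For a function $\varphi$ on the edges, $\varphi(E')$ is its sum over the edge set $E'$. We need the directed edge version of Menger's theorem, see \cite[Chapter 7]{BM}.

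\begin{theorem}[Menger] \label{Menger}
Let $x$ and $y$ be distinct vertices of a directed graph, and let $t\ge0$ be an integer. Either there are $t$ edge-disjoint directed paths from $x$ to $y$, or some vertex set that contains $y$ but not $x$ is entered by fewer than $t$ edges.
\end{theorem}

Let $G$ be a cubic graph and $F$ a 2-factor of $G$ with $2t$ odd circuits. Form a set $Z$ by picking one vertex from each odd circuit. The components of $F-Z$ are paths and circuits of even order, so $F-Z$ has a perfect matching. Let $H$ be the spanning subgraph of $G$ formed by this matching and all edges outside $F$. The vertices of $Z$ have degree 1 in $H$, and all others have degree 2. Hence the components of $H$ are circuits and $t$ paths, and $Z$ is the set of ends of these paths.

Choose a direction of traversal for each component of $F$ and, independently, for each component of $H$. Let $A$ be the set of first vertices and $B$ the set of last vertices of the $t$ paths. Send two units along each circuit of $F$ and one unit along each component of $H$. An edge outside $F$ then carries one unit, and an edge of $F$ carries a net amount of $2$ or $2\pm1$ units in the direction of its circuit. This defines an orientation $D$ of $G$ and a function $\varphi\colon E(G)\to\{1,2,3\}$. The circuits of $F$ are directed circuits of $D$, the edges outside $H$ have value 2, and
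\begin{equation} \label{excess}
\varphi(D^+(S))-\varphi(D^-(S))=|A\cap S|-|B\cap S| \quad\text{for all } S\subseteq V(G).
\end{equation}

\begin{lemma} \label{cut}
If $G$ has no nowhere-zero 5-flow, then for every choice of the directions there is a set $S\subseteq V(G)$ such that
\begin{enumerate}[i)]
\item each of $S$ and $\overline S$ contains an odd circuit of $F$;
\item $|\partial(S)|\le 5t-4$, and if equality holds, then $S\cap Z=A$ and $\partial(S)\subseteq E(H)$.
\end{enumerate}
\end{lemma}
{\it Proof.} Add to $D$ a vertex $x$ with an edge to each vertex of $B$, and a vertex $y$ with an edge from each vertex of $A$. Suppose there are $t$ edge-disjoint directed paths from $x$ to $y$. They use all $2t$ new edges. Increase $\varphi$ by 1 on the edges of $G$ that lie on these paths. The net outflow in $G$ rises by 1 at each vertex of $B$, drops by 1 at each vertex of $A$, and is unchanged elsewhere. By (\ref{excess}) the result is a flow with values in $\{1,2,3,4\}$, contrary to the hypothesis.

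So Theorem \ref{Menger} gives a set $S\cup\{y\}$, with $S\subseteq V(G)$, that is entered by fewer than $t$ edges; that is, $|D^-(S)|+|B\cap S|+|A\setminus S|<t$. With $q=|A\cap S|-|B\cap S|$ this reads
\[
|D^-(S)|\le q-1 .
\]

i) A circuit of $F$ that meets both $S$ and $\overline S$ has an edge in $D^-(S)$, so there are at most $q-1$ such circuits. On the other hand, $|A\cap S|\ge q$ and $|B\cap\overline S|=t-|B\cap S|\ge q$. Thus each of $S$ and $\overline S$ meets at least $q$ odd circuits of $F$, and contains one of them entirely.

ii) By (\ref{excess}) and $1\le\varphi\le3$,
\[
|D^+(S)|\le\varphi(D^+(S))=q+\varphi(D^-(S))\le q+3|D^-(S)|,
\]
and therefore
\[
|\partial(S)|\le q+4|D^-(S)|\le 5q-4\le 5t-4 .
\]
If $|\partial(S)|=5t-4$, then all these inequalities are tight. So $q=t$, which means $S\cap Z=A$. Moreover, the edges leaving $S$ have value 1 and those entering $S$ have value 3, so all of them belong to $H$. $\square$

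\medskip
The lemma already contains the theorems of Jaeger and Steffen mentioned in the introduction, since $5t-4=\frac52\omega(G)-4$ if $F$ has $\omega(G)$ odd circuits.

\section{Proof of Theorem \ref{main}} \label{proof}

Assume that $G$ is a counterexample, and apply Section \ref{paths} to a 2-factor $F$ with $2t\le4$ odd circuits. The edge-cut given by Lemma \ref{cut} is cyclic, so $6\le|\partial(S)|\le5t-4$. Hence $t=2$, and equality holds in ii) for every choice of the directions.

Let one path of $H$ have ends $z_1,z_2$ and the other $z_3,z_4$. Apply the lemma once with $A=\{z_1,z_3\}$ and once with $A=\{z_1,z_4\}$. We obtain sets $X$ and $Y$ with
\[
X\cap Z=\{z_1,z_3\},\qquad Y\cap Z=\{z_1,z_4\},
\]
such that $\partial(X)$ and $\partial(Y)$ each consist of six edges of $H$, and each of $X$, $\overline X$, $Y$, $\overline Y$ contains an odd circuit of $F$. We will show that one of these four sets has at most six vertices.

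\subsection{Crossing the two edge-cuts}

Put $U_1=X\cap Y$, $U_2=\overline X\cap\overline Y$, $U_3=X\cap\overline Y$ and $U_4=\overline X\cap Y$, so that $U_i\cap Z=\{z_i\}$ for each $i$.

\begin{claim} \label{five}
There are $i\in\{1,2\}$ and $j\in\{3,4\}$ with $|\partial(U_i)|\le5$ and $|\partial(U_j)|\le5$.
\end{claim}
{\it Proof.} For each $k$ we have $\partial(U_k)\subseteq\partial(X)\cup\partial(Y)\subseteq E(H)$. Exactly one vertex of $U_k$ has odd degree in $H$, so $|\partial(U_k)|$ is odd. An edge that lies in both $\partial(U_1)$ and $\partial(U_2)$ also lies in both $\partial(X)$ and $\partial(Y)$. Hence
\[
|\partial(U_1)|+|\partial(U_2)|\le|\partial(X)|+|\partial(Y)|=12,
\]
and one of the two odd numbers on the left is at most 5. The same argument applies to $U_3$ and $U_4$. $\square$

\begin{claim} \label{three}
If $|\partial(U_k)|\le5$, then $|U_k|\le3$.
\end{claim}
{\it Proof.} The complement of $U_k$ includes $X$ or $\overline X$, so it contains a circuit. As $\partial(U_k)$ is too small to be cyclic, $U_k$ induces a forest. Thus $5\ge|\partial(U_k)|\ge3|U_k|-2(|U_k|-1)=|U_k|+2$. $\square$

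\medskip
For $i$ and $j$ as in Claim \ref{five}, the set $U_i\cup U_j$ is one of $X$, $\overline X$, $Y$, $\overline Y$, and by Claim \ref{three} it has at most six vertices. It therefore contains an odd circuit $C$ of $F$ of length at most 5. Since $G$ is cubic, $\partial(V(C))$ has at most five edges, and it separates $C$ from the other three odd circuits of $F$. This contradicts the cyclic 6-edge-connectivity of $G$ and proves Theorem \ref{main}. $\square$

\end{document}
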